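\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Exp}{\operatorname{Exp}}
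\newcommand{\wh}{\widehat}

\title{Levi decompositions along a singular leaf:\\ exact range and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laurent-Gengoux and Ryvkin proved a formal Levi--Malcev theorem along simply connected leaves of singular foliations whose linear holonomy splits. We remove the splitting assumption and determine exactly the leaves along which the theorem holds: those whose fundamental group has no first cohomology in any finite-dimensional representation. We also determine exactly the leaves along which, for real analytic foliations, the normal form can be made convergent. For finitely generated fundamental groups the two classes coincide.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

When the leaves of a foliation may change dimension, a transversal to a leaf carries a foliation of its own, whose inner symmetries become entangled with the holonomy of the leaf. A Levi decomposition isolates a part of this structure that can be made linear. We work with the following objects.

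\begin{definition*}
A \emph{singular foliation} on a manifold $M$ is an involutive, locally finitely generated sheaf $\cF$ of $C^\infty$-modules of vector fields. It is \emph{real analytic} if $M$ is a real analytic manifold and $\cF$ has real analytic local generators.\footnote{The \emph{locally real analytic} foliations of \cite{LGR} form a larger class: there, the charts in which the generators are analytic need not be analytically compatible.}
\end{definition*}

At a singular point, the formal Levi decomposition is due to Cerveau \cite{Ce}. Laurent-Gengoux and Ryvkin extended it to a leaf $L$ of a locally real analytic foliation \cite[Theorem 2.8]{LGR}. They assume that $\pi_1(L)=0$ and that the projection of the linear holonomy Lie algebroid onto its semi-simple quotient has a Lie algebroid section. They conclude that this section lifts to formal vector fields of $\cF$ that are linear in a suitable formal tubular neighbourhood. Fischer and Laurent-Gengoux \cite{FLG} have since classified the formal neighbourhoods of arbitrary leaves by principal bundles. Neither work treats convergence. In neighbouring problems, convergence is known for semi-simple Lie algebra actions \cite{GS,Ku}, for Poisson structures and Lie algebroids at a point \cite{Zu}, for actions of higher rank lattices \cite{CG}, and for one or several commuting germs under Brjuno conditions \cite{Ru,Ra}.

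We replace the section by a \emph{Levi subalgebroid}, which always exists, and consider two conditions on $\Gamma=\pi_1(L)$:
\begin{enumerate}
\item[(H1)] $H^1(\Gamma,E)=0$ for every finite-dimensional real representation $E$;
\item[(H2)] the abelianization of each finite index subgroup of $\Gamma$ has finite exponent.
\end{enumerate}
By Shapiro's lemma, (H1) passes to finite index subgroups, so it implies (H2) when $\Gamma$ is finitely generated. Both conditions hold for finite groups, for finitely generated simple groups, and for irreducible lattices of higher rank such as $SL_n(\mathbb Z)$, $n\ge3$ \cite[Chapter IX]{Ma}.

Our main result is Theorem \ref{thm:main}. The formal Levi theorem holds for all smooth singular foliations with leaf $L$ \emph{if and only if} (H1) holds. It holds with convergent series for all real analytic ones \emph{if and only if} (H1) and (H2) hold. The leaf need not be compact, the holonomy may be infinite and unbounded, and the transverse foliation is arbitrary. Convergence comes from a statement valid for every leaf (Theorem \ref{thm:conv}), which only involves the Zariski closure of the linear holonomy. The normal forms we obtain are smooth, and analytic on the fibres of a tubular neighbourhood. We do not prove analyticity in the direction of $L$.

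The formal induction is that of \cite{LGR}, and the iteration follows R\"ussmann \cite{Ru}. The main difficulty specific to singular foliations is that the holonomy is only defined modulo inner symmetries, so that every step requires a division by the transverse foliation. The classical division theorem loses a fixed proportion of the radius, which the iteration cannot afford. We prove a division theorem that loses a proportion of the order of vanishing instead (Proposition \ref{prop:div}).

Section \ref{sec:hol} introduces Levi subalgebroids and computes their first cohomology. Section \ref{sec:main} states and proves the two theorems, and shows that their hypotheses are sharp. Section \ref{sec:app} draws the consequences for the semi-local structure.

\section{Holonomy and Levi subalgebroids}\label{sec:hol}

\subsection{The linear holonomy and the transverse foliation}

Let $L$ be a locally closed leaf of codimension $d$, with normal bundle $\pi:\nu\to L$. The linear parts along $L$ of the vector fields in $\cF$ are linear vector fields on $\nu$. They are the sections of a transitive Lie algebroid $A=A_L^{lin}$, the \emph{linear holonomy Lie algebroid}. Let $A^s$ be its quotient by the radical of its isotropy. For locally real analytic foliations, $A^s$ is the semi-simple holonomy Lie algebroid $A_L^s$ of \cite[\S1.2]{LGR}.

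We identify a neighbourhood of $L$ in $M$ with a neighbourhood of the zero section of $\nu$, analytically if $\cF$ is real analytic. By the splitting lemma \cite[Lemma 1.1]{LGR}, $L$ is covered by fibre-preserving \emph{product charts} $O\times(\R^d,0)$, in which $\cF$ is generated by the $\partial_{y_i}$ and by a transverse foliation $\cT$ that does not depend on $y\in O$. These charts are analytic if $\cF$ is. In that case, we call an object \emph{fibrewise analytic} if, locally on $L$, it extends smoothly to $O\times\BB_r$ and is holomorphic in the second variable. Here $\BB_r\subset\C^d$ is the ball of radius $r$.

Let $(\cO,\fm)$ be the ring of holomorphic germs at $0\in\C^d$. Hats denote formal completions, and $\ord$ is the order of vanishing. We use the Grauert--Hironaka division theorem \cite{Gr,HM}, for a monomial order that refines the degree.

\begin{theorem}\label{thm:GH}
A submodule $\cM\subset\cO^b$ has generators $F_j$, of orders $o_j$, for which there are sets of monomials $\Delta_j,\Delta$ with the following properties. Every $Y\in\wh\cO^b$ can be written uniquely as $Y=\sum g_jF_j+R$, with $g_j$ supported in $\Delta_j$ and $R$ in $\Delta$. Moreover:
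\begin{enumerate}
\item $\ord g_j+o_j\ge\ord Y$ and $\ord R\geq\ord Y$.
\item $R=0$ if and only if $Y\in\wh\cM$. The lowest homogeneous part of a non-zero element of $\wh\cM$ is never supported in $\Delta$.
\item For a suitable polyradius $\varrho$ and the norms $\|\sum a_\alpha x^\alpha\|_t=\sum|a_\alpha|(t\varrho)^\alpha$, one has $\sum t^{o_j}\|g_j\|_t+\|R\|_t\le C\|Y\|_t$ for all small $t$.
\end{enumerate}
The same holds over $\R$. Items 1 and 2 also hold for submodules of $\wh\cO^b$.
\end{theorem}

Let $\wh\cF$ be the formal jet of $\cF$ along $L$. Since the division is linear and continuous, it respects smooth parameters. This gives the following criterion.

\begin{lemma}\label{lem:member}
A projectable formal vector field, written $\sum a_i(y)\partial_{y_i}+Y_y$ in product charts, lies in $\wh\cF$ if and only if $Y_y\in\wh\cT$ for all $y$. If $\cF$ is real analytic and the vector field is fibrewise analytic, it then lies in $\cF$ near $L$.
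\end{lemma}

In particular, the projectable elements of $\wh\cF$ form a closed subspace for the filtration by the order along $L$.

\subsection{Linearizations of a subalgebroid}

\begin{definition}
Let $B\subset A$ be a transitive Lie subalgebroid over $L$. A \emph{linearization of $B$} is a germ along $L$ of a diffeomorphism $\Phi$ of $\nu$, given on each fibre by a germ $\Phi_y$ tangent to the identity, such that $\Phi_*\xi\in\cF$ for all $\xi\in\Gamma(B)$. A \emph{formal linearization} is defined likewise, with formal diffeomorphisms and $\wh\cF$.
\end{definition}

The choice of the projection onto $L$ does not affect existence. Indeed, given a path $\pi_t$ of projections, one solves $d\pi_t(X_t)=-\partial_t\pi_t$ with $X_t\in I_L\cF$, where $I_L$ is the ideal of $L$. The flow of $X_t$ preserves $\cF$, acts trivially on $\nu$, and carries $\pi_0$ to $\pi_1$.

Suppose that $z:A^s\to A$ is a Lie algebroid section and that $\Phi$ linearizes $z(A^s)$. Let $\mathcal E_\nu$ be the Euler vector field of $\nu$. Then $\sigma=\Phi_*\circ z$ and $\mathcal E=\Phi_*\mathcal E_\nu$ satisfy
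\begin{equation}\label{eq:levi}
[\sigma(\xi),\sigma(\zeta)]=\sigma([\xi,\zeta]),\qquad[\sigma(\xi),\mathcal E]=0\qquad(\xi,\zeta\in\Gamma(A^s)).
\end{equation}
In the language of \cite{LGR}, $\sigma$ is a flat Levi $\cF$-connection, linear with respect to the Euler-like vector field $\mathcal E$. Conversely, such a pair defines a linearization \cite[\S2.5]{LGR}. So \cite[Theorem 2.8]{LGR} asserts the existence of a formal linearization.

Fix $x_0\in L$ and put $V=\nu_{x_0}$. Compositions of flows of compactly supported sections of $B$ give linear isomorphisms $V\to\nu_y$. These form a connected principal bundle $P\to L$, whose structure group is an immersed Lie subgroup $H\subset GL(V)$. We call $H$ the \emph{holonomy group of $B$}. One has $B=TP/H$, and $\pi_0(H)$ is a quotient of $\pi_1(L)$.

Let $G\subset GL(V_\C)$ be the Zariski closure of $H$, and $G^0$ its identity component. Let $\cP_n$ be the $G$-module of complex polynomial vector fields on $V$ of degree at most $n$.

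\begin{definition}\label{def:brjuno}
We say that $H$ is a \emph{Brjuno group} if $G$ is reductive and there is a finite set $S_0\subset H\cap G^0$, contained in the kernel of no non-trivial character of $G^0$, such that
\[
\sum_j2^{-j}\log\frac1{\omega(2^j)}<\infty,\qquad\text{where }\ \omega(n)=\min\Big(1,\ \min_\chi\max_{s\in S_0}|\chi(s)-1|\Big).
\]
Here $\chi$ ranges over the non-trivial characters of $G^0$ that occur in $\cP_n$.
\end{definition}

If $G^0$ is semi-simple, it has no non-trivial character, so $H$ is a Brjuno group.

\subsection{Levi subalgebroids and their cohomology}

\begin{definition}
A \emph{Levi subalgebroid} is a Lie subalgebroid $B\subset A$ over $L$ that surjects onto $A^s$ and is minimal for this property.
\end{definition}

Levi subalgebroids always exist: take one of least rank. The image of any section $z:A^s\to A$ is one. We write $\fr$ for the kernel of $B\to A^s$, a bundle of solvable Lie algebras. The next argument is modelled on the classical proof of Levi's theorem.

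\begin{proposition}\label{prop:H1}
If $\pi_1(L)$ satisfies (H1) and $B$ is a Levi subalgebroid, then $H^1(B,E)=0$ for every $B$-module $E$ of finite rank.
\end{proposition}

\begin{proof}
As $B$ is transitive, equivariant bundle maps have constant rank. By the long exact sequence, we may assume that $E$ is irreducible. Let $c:B\to E$ be a cocycle, and let $\fr'$ be the kernel of the action of $\fr$ on $E$. The cocycle identity shows that $c|_{\fr'}$ is equivariant, so it is zero or onto. If it were onto, $\ker c$ would be a proper subalgebroid with $\ker c+\fr'=B$, against minimality. Hence $c$ descends to $B/\fr'$.

If $\fr'\ne\fr$, let $\fa$ be the last non-zero term of the derived series of $\fr/\fr'$. It is an abelian ideal acting non-trivially, so $E^\fa=0$, and therefore $H^1(\fa,E)=0$ fibrewise. If $\fr'=\fr$, let $\fa$ be the isotropy of $B/\fr'=A^s$. Again $H^1(\fa,E)=0$, by Whitehead's lemma.

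In both cases, after subtracting a coboundary, $c$ vanishes on $\fa$. By the cocycle identity it then takes values in $E^\fa$. In the first case, $c=0$. In the second, $c$ is a closed $1$-form on $L$ with values in the flat bundle $E^\fa$, and it is exact by (H1).
\end{proof}

\begin{proposition}\label{prop:torus}
If $\pi_1(L)$ satisfies (H1) and (H2), the holonomy group $H$ of a Levi subalgebroid is a Brjuno group. Moreover, $\fr_{x_0}$ is the Lie algebra of a compact torus that is central in $H^0$.
\end{proposition}

\begin{proof}
A finite-dimensional representation $E_0$ of the Lie group $H$ defines a $B$-module $P\times_HE_0$, whose submodules correspond to those of $E_0$. By Proposition \ref{prop:H1}, all extensions of $B$-modules split, so $E_0$ is completely reducible. Taking $E_0=V$ shows that $G$ is reductive. By induction and Clifford's theorem, representations of the open normal subgroup $H'=H\cap G^0$, which has finite index, are completely reducible too. So $H'$ has no non-zero continuous homomorphism to $\R$.

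The abelian Lie group $\bar H=H'/(H'\cap[G^0,G^0])$ injects into the algebraic torus $T=G^0/[G^0,G^0]$. Since $\bar H^0$ is divisible, $\bar H\cong\bar H^0\times\pi_0(\bar H)$. The first factor has no non-zero homomorphism to $\R$, so it is compact. The second has finite exponent by (H2), and it injects into $T$, so it is finite. Thus $\bar H$ is compact and Zariski dense in $T$, hence it is the maximal compact subgroup of $T$.

Choose $s\in H'$ with Diophantine image in $\bar H$. This means that $|\chi(s)-1|\ge C^{-1}|\chi|^{-N}$ for all non-trivial $\chi$, where $|\cdot|$ is a norm on the character lattice. The characters occurring in $\cP_n$ have norm $O(n)$, so $S_0=\{s\}$ satisfies Definition \ref{def:brjuno}.

Finally, $\fr_{x_0}$ spans a solvable ideal of the reductive Lie algebra of $G$, so it is central. It maps isomorphically onto the Lie algebra of $\bar H$. As the connected centre of $G^0$ is isogenous to $T$, the group $\exp\fr_{x_0}$ is compact.
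\end{proof}

\section{The formal and the actual neighbourhood of a leaf}\label{sec:main}

\subsection{Existence of linearizations}

\begin{theorem}\label{thm:main}
Let $L$ be a locally closed leaf of a singular foliation $\cF$, and let $B$ be a Levi subalgebroid.
\begin{enumerate}
\item If $\pi_1(L)$ satisfies (H1), then $B$ has a formal linearization.
\item If $\pi_1(L)$ satisfies (H1) and (H2), and $\cF$ is real analytic, then $B$ has a fibrewise analytic linearization.
\item Conversely, if the fundamental group of a connected manifold $L$ fails the condition in item 1 (resp.\ item 2), then $L$ is a leaf of a real analytic foliation for which $A=A^s$ and the conclusion of that item fails.
\end{enumerate}
\end{theorem}

Item 2 follows from item 1, Proposition \ref{prop:torus} and the next result, which makes no assumption on $\pi_1(L)$.

\begin{theorem}\label{thm:conv}
Let $L$ be a locally closed leaf of a real analytic singular foliation, and let $B\subset A$ be a transitive subalgebroid whose holonomy group is a Brjuno group. If $B$ has a formal linearization, then it has a fibrewise analytic one.
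\end{theorem}

Theorem \ref{thm:conv} is proved in Subsections \ref{ss:gap}--\ref{ss:glue}, and item 3 in Subsection \ref{ss:ex}.

\begin{proof}[Proof of item 1 of Theorem \ref{thm:main}]
Let $\mathcal X^k\to L$ be the bundle of vertical vector fields that are homogeneous of degree $k$. The degree $k$ parts of the vertical elements of $\wh\cF$ of order at least $k$ span a subbundle, as one sees in product charts. It is invariant under $[\xi,\cdot]$ for $\xi\in\Gamma(B)$, so the quotient $E^k$ is a $B$-module.

Suppose that every $\xi\in\Gamma(B)$ has a lift $\xi+e(\xi)\in\wh\cF$, with $e(\xi)$ vertical of order at least $k$. This holds for $k=2$, by the definition of $A$. The class $\bar e(\xi)\in\Gamma(E^k)$ does not depend on the lift, and it is $C^\infty(L)$-linear in $\xi$. Taking the bracket of two lifts shows that $\bar e$ is a cocycle. By Proposition \ref{prop:H1}, $\bar e(\xi)$ is the class of $[\xi,\phi]$ for some $\phi\in\Gamma(\mathcal X^k)$.

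Pulling back by $\id+\phi$ replaces $e(\xi)$ by $e(\xi)-[\xi,\phi]$, modulo order $k+1$. After subtracting a vertical element of the foliation, the hypothesis therefore holds for $k+1$. The successive changes of coordinates converge to a formal diffeomorphism $\wh\Phi$. For every $k$, the field $\wh\Phi_*\xi$ lies in $\wh\cF$ modulo order $k$. By Lemma \ref{lem:member}, it lies in $\wh\cF$.
\end{proof}

\subsection{Small divisors}\label{ss:gap}

Below, $C$ and $N$ denote constants that may grow from line to line.

\begin{proposition}\label{prop:gap}
Let $H$ be a Brjuno group. There are a finite set $S=S^{-1}\subset H$, a Euclidean metric on $V$ and a constant $N$ such that $K=G\cap U(V_\C)$ is Zariski dense in $G$ and the following holds. For every $n\geq2$, every $U(V_\C)$-invariant Hermitian norm on $\cP_n$, and every $w\in\cP_n$ orthogonal to $\cP_n^G$,
\[
\|w\|\le\big(n/\omega(n)\big)^N\max_{s\in S}\|sw-w\|.
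\]
\end{proposition}

The metric is a discrete analogue of Corlette's harmonic metric \cite{Co}. Step 3 is a form of the Solovay--Kitaev commutator argument; see also \cite{Do}.

\begin{proof}
\textbf{Step 1. The set $S$.} Among the finitely generated subgroups of $H\cap G^0$ containing $S_0$, choose one whose Zariski closure $G_1$ has maximal dimension. Adding finitely many elements does not change $G_1^0$. Hence $G_1^0$ is normal in $G^0$, and the connected group $G^0/G_1^0$ has a Zariski dense locally finite subgroup. By the Jordan--Schur theorem, it is abelian. So $G_1\supset[G^0,G^0]$, and the condition on $S_0$ gives $G_1=G^0$. Adding representatives of $G/G^0$ and inverses, we get a set $S\supset S_0$ that generates a Zariski dense subgroup of $G$.

\smallskip\noindent
\textbf{Step 2. The metric.} By Mostow's theorem, $G_\R=G\cap GL(V)$ is stable under transposition for some Euclidean metric. The $G_\R$-orbit of this metric consists of metrics with the same property. It is a symmetric space, the product of a Euclidean factor and a factor of non-compact type.

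The function $o\mapsto\sum_{s\in S}\operatorname{dist}(o,so)^2$ attains its minimum there. Indeed, on the Euclidean factor it is a non-negative quadratic polynomial. On the other factor it is proper: otherwise $S$ would fix a point at infinity, and so normalize a proper parabolic subalgebra, against Zariski density.

Use a minimizer $o$ as the metric. Since $G$ is then self-adjoint, $K$ is Zariski dense in $G$. Write the polar decompositions as $s=k_se^{X_s}$, with $k_s\in K$ and $iX_s\in\operatorname{Lie}K$. Then $s^{-1}o=e^{-X_s}o$, and the vanishing of the gradient at $o$ reads
\begin{equation}\label{eq:bal}
\sum_{s\in S}X_s=0.
\end{equation}

\smallskip\noindent
\textbf{Step 3. Short words.} Let $Q\subset K$ be the group generated by the set $\Sigma$ of all $k_s^{\pm1}$ and $e^{itX_s}$, $|t|\le1$. Its Zariski closure contains $S$, so $Q$ is dense in $K$. Therefore $Q'=Q\cap K'$ is dense in the semi-simple group $K'=[K^0,K^0]$. Fix a bi-invariant metric on $K'$. Let $\ell(\delta)$ be the least integer such that the elements of $Q'$ of $\Sigma$-length at most $\ell(\delta)$ are $\delta$-dense. We claim that $\ell(\delta)\le C\delta^{-N}$.

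Let $Y_1,\dots,Y_p$ be a basis of $\operatorname{Lie}K'$. Choose $a_i\in Q'$ within $\mu^2$ of $\exp(\mu Y_i)$, and put $\Theta(h_1,\dots,h_p)=\prod_ia_ih_ia_i^{-1}h_i^{-1}$. This map has Lipschitz constant at most $\sum\|\mathrm{Ad}_{a_i}-1\|$. Its derivative at the identity is $(Z_i)\mapsto\mu\sum[Y_i,Z_i]+O(\mu^2)$. So for a fixed small $\mu$, it is $\frac12$-Lipschitz and its image contains a ball around the identity. Every element of $K'$ is thus of the form $u\,\Theta(h)$, with $u\in Q'$ of bounded length. Approximating the $h_i$ gives $\ell(\delta/2)\le2p\,\ell(\delta)+C$, which proves the claim.

\smallskip\noindent
\textbf{Step 4. The estimate.} Let $\|w\|=1$ and $\epsilon=\max_s\|sw-w\|$. We may assume $\epsilon\le1$. The $X_s$ act on $\cP_n$ as Hermitian operators of norm $O(n)$. Put $q(t)=e^{2t}-1-2t\ge0$. By \eqref{eq:bal},
\[
\sum_s\langle q(X_s)w,w\rangle=\sum_s\big(\|sw\|^2-1\big)\le C\epsilon.
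\]
We have $(e^t-1)^2\le q(t)$ and $t^2\le C(1+|t|)q(t)$. Hence $\|e^{X_s}w-w\|\le C\sqrt\epsilon$ and $\|X_sw\|\le C\sqrt{n\epsilon}$. It follows that each element of $\Sigma$ moves $w$ by at most $C\sqrt{n\epsilon}$.

By Step 3, each element of $K'$ moves $w$ by at most $C\ell(\delta)\sqrt{n\epsilon}+Cn\delta$. Take $\delta=1/(2Cn)$ and average over $K'$. The projection $w'$ of $w$ onto the $K'$-invariants then satisfies $\|w-w'\|\le\frac12+Cn^N\sqrt\epsilon$.

This projection commutes with $G$, so $\|sw'-w'\|\le\epsilon$ for $s\in S$. On the $K'$-invariants, $G^0$ acts through characters, with orthogonal eigenspaces. Using $s\in S_0$, we see that the components of $w'$ for non-trivial characters have total norm at most $C\epsilon/\omega(n)$. On the $G^0$-invariants, the finite group $G/G^0$ acts unitarily and is generated by $S$. As $w\perp\cP_n^G$, the remaining component has norm at most $C\epsilon$. Altogether, $\frac12\le Cn^N\sqrt\epsilon+C\epsilon/\omega(n)$, which gives the result.
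\end{proof}

\subsection{Division with polynomial loss}

We identify a submodule of $\cO^b$ with the coherent sheaf that it generates near $0$. Given $r_0\leq1$ and $\eta\le\frac12$, call $(r,\Phi)$ \emph{admissible} if $r\le r_0$ and $\Phi:\BB_r\to\C^d$ is holomorphic, with $\Phi(0)=0$ and $\|D\Phi-1\|\le\eta$. Then $\Phi$ is bi-Lipschitz, and $\BB_{t/2}\subset\Phi(\BB_t)\subset\BB_{2t}$ for $t\le r$.

\begin{proposition}\label{prop:div}
Let $\cM\subset\cO^b$ be a submodule and $0<c<1$. There are $r_0,\eta,N>0$ with the following property. Let $(r,\Phi)$ be admissible and $n\ge N$. Let $Y$ be holomorphic on $\Phi(\BB_r)$, with $|Y|\le1$ and with germ at $0$ in $\cM+\fm^n\cO^b$. Then there is a holomorphic $\rho$ on $\Phi(\BB_{r'})$, where $r'=re^{-N/n}$, such that
\[
Y-\rho\text{ is a section of }\cM,\qquad\ord\rho\ge cn,\qquad|\rho|\le(n/r)^N.
\]
\end{proposition}

We need two lemmas. The first is an analytic counterpart of a theorem on polynomial matrices \cite[Theorem 7.6.11]{Ho}, and its proof follows the same pattern. Put $\Omega[\epsilon]=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\epsilon\}$. This set is pseudoconvex if $\Omega$ is.

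\begin{lemma}\label{lem:weighted}
Let $\Pi$ be a matrix of holomorphic germs. There are a ball $D$ around $0$ and constants $C,N$ with the following property. Let $\Omega\subset D$ be pseudoconvex, let $\lambda\ge1$, and let $\psi$ be plurisubharmonic and $\lambda$-Lipschitz on $\Omega$. If $Y$ is holomorphic on $\Omega$, locally in the image of $\Pi$, and $|Y|\le e^\psi$, then $Y=\Pi g$ on $\Omega[1/\lambda]$, with $g$ holomorphic and $|g|\le C\lambda^Ne^\psi$.
\end{lemma}

\begin{proof}
Extend $\Pi_1=\Pi$ to an exact sequence of matrices $\Pi_1,\dots,\Pi_{d+1}$ on a ball $D'\Supset D$. By Malgrange's flatness and closedness theorems \cite[Chapter VI, \S1]{Mal}, the sequence stays exact with coefficients in $C^\infty(D')$, and its maps have closed range. The open mapping theorem then gives, for each $k$, constants $k'$ and $C$ such that every smooth $Y$ in the image of $\Pi_i$ with support in $\bar D$ has a preimage $g$ with $\|g\|_{C^k(\bar D)}\le C\|Y\|_{C^{k'}}$.

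Put $[Y]_k=\sup e^{-\psi}\sum_{|\alpha|\le k}|\partial^\alpha Y|$. Let $\epsilon$ be a small fixed multiple of $1/\lambda$, so that $e^\psi$ varies by a bounded factor on balls of radius $\epsilon$. We use two operations on smooth forms. Each shrinks the domain by $O(\epsilon)$, and in each, $k'$, $C$ and $N$ depend only on $k$ and the $\Pi_i$.

(A) \emph{If $Y$ is in the smooth image of $\Pi_i$, then $Y=\Pi_ig$ with $[g]_k\le C\lambda^N[Y]_{k'}$.} Take a partition of unity $(\chi_\alpha)$ at scale $\epsilon$ with bounded overlap, and cut-off functions $\chi'_\alpha$ at the same scale, equal to $1$ on the support of $\chi_\alpha$. Solve $\Pi_ig_\alpha=\chi_\alpha Y$ as above, and put $g=\sum\chi'_\alpha g_\alpha$.

(B) \emph{If $h$ is a $\bar\partial$-closed $(0,q+1)$-form, then $h=\bar\partial u$ with $[u]_k\le C\lambda^N[h]_{k'}$.} H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a solution $u_0$ with $\int|u_0|^2e^{-2\psi}\le C[h]_0^2$. Let $\gamma$ be a fundamental solution of the constant coefficient operator $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, cut off at scale $\epsilon$. Then $\Box\gamma=\delta_0-\theta$ with $\theta$ smooth, and $u=\gamma*\bar\partial^*h+\theta*u_0$ is as required.

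We now show, by descending induction on $q$, that a closed $(0,q)$-form $Y$ in the image of $\Pi_{q+1}$ has a closed preimage $g$, with estimates of the same type. For $q=d$, this is (A). For $q<d$, write $Y=\Pi_{q+1}g_0$ by (A). The closed form $\bar\partial g_0$ lies in the kernel of $\Pi_{q+1}$, so by induction it equals $\Pi_{q+2}h$ with $h$ closed. Write $h=\bar\partial u$ by (B), and take $g=g_0-\Pi_{q+2}u$. The case $q=0$, together with Cauchy's estimates for $Y$, proves the lemma.
\end{proof}

Item 3 of Theorem \ref{thm:GH} provides a constant $a\ge1$ such that
\begin{equation}\label{eq:crude}
|Y|\le1\text{ on }\BB_t\quad\Longrightarrow\quad|R|\le C\text{ and }|g_j|\le Ct^{-o_j}\text{ on }\BB_{t/a}.
\end{equation}
The second lemma is a Schwarz lemma on an analytic set.

\begin{lemma}\label{lem:schwarz}
Let $Z$ be a germ of an analytic set with ideal $\fp$, and let $0<c_1<1$. For every small enough $\delta>0$, there are $r_0,\eta,C$ with the following property. If $(r,\Phi)$ is admissible, $u$ is holomorphic on $\Phi(\BB_r)$, $|u|\le1$, and the germ of $u$ lies in $\fp+\fm^n$, then
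\[
|u|\le Ce^\psi\ \text{ on }Z,\qquad\text{where }\ \psi=c_1n\log\max\big(|\Phi^{-1}|/r,\ \delta\big).
\]
\end{lemma}

\begin{proof}
Fix $c_2\in(c_1,1)$. The remainder of $u$ modulo $\fp$ has order at least $n$ and agrees with $u$ on $Z$. By \eqref{eq:crude} and the usual Schwarz lemma, for small $\delta$ we get
\[
|u(\Phi(x))|\le C(4a\delta)^n\le C\delta^{c_2n}\qquad\text{if }\Phi(x)\in Z,\ |x|\le\delta r.
\]
We may take $C\ge1$.

On the shell $\delta r\le|x|<r$, put $t=\log(|x|/r)$ and $\theta(t)=c_1t-\kappa t^2$, where $\kappa=(c_2-c_1)/|\log\delta|$. Then $\theta(0)=0$, $\theta(\log\delta)=c_2\log\delta$ and $0<\theta'\le2$. Consider $v=\log|u\circ\Phi|-n\theta(t)$ on the part of $\Phi^{-1}(Z)$ in the shell. Since $\theta(t)\le c_1t$, it suffices to show that $v\le\log C$. This holds at both boundary spheres, in the sense of upper limits. If it failed, $v$ would have a maximum at an interior point $x$.

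Stratify $Z\setminus\{0\}$ by its iterated singular loci. By the curve selection lemma, the angle between a point $z$ and the tangent space of its stratum tends to $0$ as $z\to0$. So if $r_0$ and $\eta$ are small, $\Phi^{-1}(Z)$ contains a smooth holomorphic curve through $x$ whose tangent line makes an arbitrarily small angle $\alpha$ with $\C x$. On a unit tangent vector, the Levi form of $\theta(t)$ is
\[
\frac{2\theta'\sin^2\alpha+\theta''\cos^2\alpha}{4|x|^2}\le\frac{2\sin^2\alpha-\kappa\cos^2\alpha}{2|x|^2}<0.
\]
As $\log|u\circ\Phi|$ is pluriharmonic near $x$, the function $v$ is strictly subharmonic on this curve. This contradicts the maximum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Call a quantity \emph{moderate} if it is at most $C(n/r)^N$. We shrink $r$ by a factor $e^{-C/n}$ a bounded number of times, without further mention.

\smallskip\noindent
\textbf{Step 1. Prime ideals.} Let $\cM=\fp$ be the ideal of an irreducible germ $Z$ of codimension $p$, and write $u$ for $Y$. If $p=0$ take $\rho=u$, and if $p=d$ take $\rho=0$. Otherwise, choose $f_1,\dots,f_p\in\fp$ and $h\notin\fp$ such that $Z=\{f=0\}$ outside $\{h=0\}$ and $|h|\le|df_1\wedge\dots\wedge df_p|$. Fix $c_1\in(c,1)$, and take $\delta$ and $\psi$ as in Lemma \ref{lem:schwarz}. The weight $\psi$ is plurisubharmonic and $\lambda$-Lipschitz, with $\lambda=2n/(\delta r)$.

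We use the Ohsawa--Takegoshi--Manivel theorem \cite{De} in the following form. Let $\Omega\subset\C^d$ be pseudoconvex, $\psi$ plurisubharmonic, and $f:\Omega\to\C^p$ holomorphic, with $|f|\le e^{-1}$ and of rank $p$ along $\{f=0\}$. Then a holomorphic function $v$ on $\{f=0\}$ has a holomorphic extension $U$ with
\[
\int_\Omega|U|^2e^{-2\psi}\le C_p\int_{\{f=0\}}\frac{|v|^2e^{-2\psi}}{|df_1\wedge\dots\wedge df_p|^2},
\]
provided that the right-hand side is finite.

Apply it to $\Omega=\Phi(\BB_r)\setminus\{h=0\}$ and $v=hu$. The right-hand side is bounded, by Lemma \ref{lem:schwarz} and because $Z$ has finite volume near $0$. Being square integrable, $U$ extends across $\{h=0\}$, and $U=hu$ on $Z$ by density. By the mean value inequality, $|U|e^{-\psi}$ is moderate. Now $U$ is a section of $(h)+\fp$. By Lemma \ref{lem:weighted}, $U\equiv h\rho_1$ modulo $\fp$, with $|\rho_1|e^{-\psi}$ moderate. Then $\rho_1=u$ on $Z$.

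It remains to turn smallness near $0$ into vanishing. The germ of $\rho_1$ lies in $\fp+\fm^n$, so its division by $\fp$ reads $\rho_1=\sum g_jF_j+R$ with $\ord R\ge n$. By \eqref{eq:crude}, $\delta^{-c_1n}|g_j|$ is moderate on $\BB_{\delta r/2a}$. Let $g_j'$ be the sum of the terms of $g_j$ of degree less than $cn$. On $\BB_{2r}$, it is bounded by a moderate multiple of $\delta^{c_1n}(4a/\delta)^{cn}$. This factor is at most $1$ if $\delta$ was chosen small enough. Hence $\rho=\rho_1-\sum g'_jF_j$ is as required.

\smallskip\noindent
\textbf{Step 2. The general case.} Choose a filtration $\cM=\cM_0\subset\dots\subset\cM_l=\cO^b$ with $\cM_i=\cM_{i-1}+\cO e_i$, such that the annihilator $\fp_i$ of $e_i$ modulo $\cM_{i-1}$ is prime. By coherence, these relations hold for the sheaves near $0$. Fix $c'<1$ with $(c')^l>c$.

Suppose that $Y$ is a moderate section of $\cM_i$ with germ in $\cM+\fm^{n'}\cO^b$, where $cn\le n'\le n$. Lemma \ref{lem:weighted} with $\psi=0$ gives $Y\equiv ue_i$ modulo $\cM_{i-1}$, with $u$ moderate. By the Artin--Rees lemma, $\cM_i\cap\fm^{n'}\cO^b\subset\fm^{n'-k}\cM_i$ for a fixed $k$. So the germ of $u$ lies in $\fp_i+\fm^{n'-k}$. Step 1 gives a moderate $\rho_i\equiv u$ modulo $\fp_i$, of order at least $n''=\lceil c'(n'-k)\rceil$. Then $Y-\rho_ie_i$ is a moderate section of $\cM_{i-1}$, with germ in $\cM+\fm^{n''}\cO^b$.

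Start from $i=l$ and $n'=n$, and repeat. For large $n$, all the orders stay above $cn$, and $\rho=\sum\rho_ie_i$ is as required.
\end{proof}

\subsection{Convergence on a transversal}

Let $\cN$ be an involutive module of germs of real analytic vector fields on $V$, all of order at least $2$. By the Campbell--Hausdorff formula, $\cI=\exp\wh\cN$ is a closed group of formal diffeomorphisms. Let $\cZ$ be the group of formal diffeomorphisms that are tangent to the identity and commute with $H$. All maps in this subsection have real coefficients.

\begin{proposition}\label{prop:local}
Let $H$ be a Brjuno group, and let $\wh\Phi$ be a formal diffeomorphism tangent to the identity. Assume that, for each $h\in H$, the map $\wh\Phi h\wh\Phi^{-1}$ preserves $\wh\cN$ and the coset $C_h=\wh\Phi h\wh\Phi^{-1}\cI$ contains a convergent element. Then $\cI\,\wh\Phi\,\cZ$ contains a convergent element.
\end{proposition}

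\begin{proof}
The hypotheses and the cosets $C_h$ do not change when $\wh\Phi$ varies in its double coset. Take $S$ and the metric from Proposition \ref{prop:gap}. Take $r_0$ and $\eta$ from Proposition \ref{prop:div}, applied to the complexification of $\cN$ with $c=4/5$. Write $|\cdot|_r$ for the supremum on $\BB_r$.

A \emph{state} consists of an integer $m$, a radius $r\le r_0$, a representative $\wh\Phi$ of the double coset, and holomorphic maps $\Phi$ and $g_s=\id+e_s$ ($s\in S$) on $\BB_r$, such that:
\begin{enumerate}
\item[(a)] $\ord(\Phi-\wh\Phi)\ge m$ and $\|D\Phi-1\|\le\eta(1-1/m)$ on $\BB_r$;
\item[(b)] $\ord e_s\ge m$ and $|e_s|_r\le1$;
\item[(c)] $\Phi\, s\, g_s\Phi^{-1}\in C_s$.
\end{enumerate}
States exist for every $m\geq2$. Indeed, let $\Phi$ be a Taylor polynomial of $\wh\Phi$ of degree $m$, and let $f_s=\wh\Phi s\wh\Phi^{-1}\exp t_s$ be convergent, with $t_s\in\wh\cN$. Choose $t'_s\in\cN$ with $\ord(t_s-t_s')\ge m$. Put $g_s=s^{-1}\Phi^{-1}f_s\exp(-t'_s)\Phi$, and take $r$ small.

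Given a state with $m$ large, we construct one with $m'=\lceil3m/2\rceil$. Put
\[
\Lambda=\frac m{r\,\omega(2m)},\qquad r_1=r\Lambda^{-\beta/m},
\]
where $\beta$ is a large constant to be fixed, and $m\ge\beta$. Then $m/r_1\le\Lambda^2$, and the Schwarz lemma gives $|e_s|_{r_1}\le\Lambda^{-\beta}$. The constants $N$ below depend neither on $\beta$ nor on the state.

\smallskip\noindent
\textbf{Step 1. The change of coordinates.} Write $\Phi^{-1}\wh\Phi=\id+u$, and put $w^s=s^{-1}\circ w\circ s$. By (c), $g_s=(\id+u^s)(\id+u)^{-1}\exp t_s$ for some $t_s\in\Phi^*\wh\cN$, necessarily of order at least $m$. Hence
\begin{equation}\label{eq:lin}
e_s\equiv u^s-u+t_s\quad\text{modulo order }2m-1.
\end{equation}
Let $W\subset\cP_{2m}$ be the sum of the homogeneous components of degrees $m,\dots,2m-2$, with the normalized $L^2$-norm of $\BB_{r_1}$. Denote truncation to $W$ by a bar. Let $W_0\subset W$ be spanned by the truncations of the elements of $\Phi^*\wh\cN$ of order at least $m$.

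For $h\in H$, the map $(\id+u)h(\id+u)^{-1}$ preserves $\Phi^*\wh\cN$, and it acts on $W$ as $h$ does. So $W_0$ is invariant under $H$, hence under $G$. Its orthogonal complement $W_0^\perp$ is invariant under $K$, hence under $G$ as well. Decompose
\[
\bar u=u_1+u_2+\phi,\qquad u_1\in W_0,\quad u_2\in(W_0^\perp)^G,\quad\phi\in W_0^\perp,\quad\phi\perp W^G.
\]
All three terms are real. By \eqref{eq:lin}, $\phi^s-\phi$ is the orthogonal projection of $\bar e_s$ onto $W_0^\perp$, so its norm is at most $\Lambda^{-\beta}$. On $W$, the supremum norm is at most $Cm^d$ times the normalized $L^2$-norm. Proposition \ref{prop:gap} therefore gives
\[
|\phi|_{r_1}+|\phi^s|_{r_1}\le\Lambda^{N-\beta}.
\]
Lift $u_1$ to $\tilde u_1\in\Phi^*\wh\cN$, of order at least $m$, and set
\[
\Phi'=\Phi\circ(\id+\phi),\qquad\wh\Phi'=\Phi\exp(-\tilde u_1)\Phi^{-1}\circ\wh\Phi\circ(\id+u_2)^{-1}.
\]
Then $\wh\Phi'\in\cI\wh\Phi\cZ$ and $\ord(\Phi'-\wh\Phi')\ge2m-1$.

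\smallskip\noindent
\textbf{Step 2. The inner correction.} By \eqref{eq:lin}, the field $Y_s=e_s-\phi^s+\phi$ lies in $\Phi^*\cN$ modulo order $2m-1$. Apply Proposition \ref{prop:div} to $\Phi_*Y_s$ on $\Phi(\BB_{r_1})$, with $n=2m-1$, and take real parts. For large $m$ we have $\frac45(2m-1)\ge m'$. We obtain $\tau_s\in\Phi^*\cN$ on $\BB_{r_2}$, where $r_2=r_1e^{-N/m}$, with
\[
\ord(Y_s-\tau_s)\ge m',\qquad|\tau_s|_{r_2}\le\Lambda^{N-\beta}.
\]
In particular $\ord\tau_s\geq m$. Put
\[
g'_s=(\id+\phi^s)^{-1}\circ g_s\circ\exp(-\tau_s)\circ(\id+\phi).
\]
Then $\Phi'sg'_s\Phi'^{-1}=\Phi sg_s\exp(-\tau_s)\Phi^{-1}\in C_s$. Modulo order $2m-1$, we have $g'_s-\id\equiv Y_s-\tau_s$, so $\ord(g'_s-\id)\ge m'$.

Let $r'=r_2e^{-1/m}$, so that $r_2-r'\ge\Lambda^{-N}$. The four factors of $g_s'$ come from fields of size at most $\Lambda^{N-\beta}$ on $\BB_{r_2}$. Fix $\beta$ large in terms of $N$ and $\eta$. Then Cauchy's estimates show that $g'_s$ and $\Phi'$ are defined on $\BB_{r'}$, with $|g'_s-\id|_{r'}\le1$ and $|D\phi|_{r'}\le\eta/(6m)$. As $1/m-1/m'\ge1/(3m)$, condition (a) persists. We have obtained a new state.

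\smallskip\noindent
\textbf{Step 3. The limit.} Iterating gives states with
\[
\log\frac1{r_{j+1}}\le\Big(1+\frac\beta{m_j}\Big)\log\frac1{r_j}+\frac1{m_j}\Big(\beta\log\frac{m_j}{\omega(2m_j)}+N+1\Big),
\]
where $j$ now numbers the states. The $m_j$ grow geometrically and $\omega$ is non-increasing. By the Brjuno condition, the $r_j$ stay above some $r_\infty>0$. The $\Phi_j$ are uniformly bounded on $\BB_{r_\infty}$ and their Taylor coefficients stabilize, so their formal limit is convergent. It is also the limit of the $\wh\Phi_j$. Now $\wh\Phi_{j+1}$ is obtained from $\wh\Phi_j$ by multiplication by elements of $\cI$ and $\cZ$ that agree with the identity modulo order $m_j$. Both groups are closed, so the limit lies in $\cI\wh\Phi\cZ$.
\end{proof}

\subsection{From the transversal to the leaf}\label{ss:glue}

To glue local solutions, we deform families in $\cI$ to the identity. The map $\Exp$ below is the target map of the path-holonomy bi-submersion of \cite{AS}.

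\begin{lemma}\label{lem:soft}
Let $(f_y)_{y\in O}$ be a fibrewise analytic family of elements of $\cI$. There is a fibrewise analytic family $(f_{y,\lambda})$ in $\cI$, parametrized by $O\times\R$, with $f_{y,0}=\id$ and $f_{y,1}=f_y$.
\end{lemma}

\begin{proof}
Let $F_j$ be generators of $\cN$ as in Theorem \ref{thm:GH}. Let $\Exp(x,\xi)$ be the image of $x$ under the time one flow of $\sum\xi_jF_j$. For a tuple $g$ of series, put $\Exp_g(x)=\Exp(x,g(x))$.

The derivative $\partial_{\xi_j}\Exp(x,\xi)$ is the value at $\Exp(x,\xi)$ of the vector field $\int_0^1\exp(t\sum\xi_iF_i)_*F_j\,dt$. By involutivity, this field is a combination of the $F_k$, with coefficients that are polynomial in $\xi$ at each order in $x$. So $\lambda\mapsto\Exp_{\lambda g}$ is the flow of a time-dependent element of $\wh\cN$, and $\Exp_g\in\cI$. It is therefore enough to write $f_y=\Exp_{g_y}$ with $g_y$ fibrewise analytic.

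We solve $f_y=\Exp_g+R$, with $g_j$ supported in $\Delta_j$ and $R$ in $\Delta$. Rescale by setting
\[
F_j^t=t^{-o_j}F_j(t\,\cdot),\quad g_j^t=t^{o_j-1}g_j(t\,\cdot),\quad R^t=t^{-1}R(t\,\cdot),\quad f_y^t=t^{-1}f_y(t\,\cdot).
\]
In the Banach algebra defined by the norm $\|\cdot\|_1$, the equation becomes
\[
f_y^t-\id=\sum g_j^tF_j^t+R^t+Q_t(g^t).
\]
The $F_j^t$ are bounded on a fixed larger polydisc. So $Q_t$ is analytic near $0$ and vanishes to second order, uniformly in small $t$. By Theorem \ref{thm:GH}, the linear part is invertible, uniformly in $t$. The left-hand side is $O(t)$, locally uniformly in $y$. For small $t$, the inverse function theorem gives a solution that is smooth in $y$, and unique in a ball independent of $t$.

Both $f_y$ and $\Exp_g$ lie in $\cI$. If $R\ne0$, its lowest homogeneous part would be that of an element of $\wh\cN$, which Theorem \ref{thm:GH} forbids. So $R=0$. The norms $\|g_j^t\|_1$ decrease as $t$ decreases, so by uniqueness $g_y$ does not depend on $t$. Hence it is defined for all $y\in O$.
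\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\wh\Phi$ be a formal linearization. Let $\cN_y$ be the module of analytic vector fields of order at least $2$ in the transverse foliation on $\nu_y$, and put $\cI_y=\exp\wh\cN_y$. Both are constant in product charts.

Using product charts and a partition of unity on $L$, lift each compactly supported $\xi\in\Gamma(B)$ to a fibrewise analytic projectable field $\tilde\xi\in\cF$ with linear part $\xi$ and the same support over $L$. The fields $\tilde\xi$ and $\wh\Phi_*\xi$ both lie in $\wh\cF$, so their flows preserve the family $(\wh\cN_y)$. Their difference is vertical, with values in the $\wh\cN_y$. Let $\varphi:\nu_x\to\nu_y$ be a composition of flows of sections of $B$, and let $\tilde\varphi$ be the corresponding composition for the lifts. Then $\tilde\varphi$ is convergent, and by variation of constants
\begin{equation}\label{eq:transport}
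\tilde\varphi\in\cI_y\,\wh\Phi_y\,\varphi\,\wh\Phi_x^{-1}.
\end{equation}

For $x=y=x_0$, this verifies the hypotheses of Proposition \ref{prop:local}. So there is a $\zeta\in\cZ$ such that $\cI_{x_0}\wh\Phi_{x_0}\zeta$ contains a convergent element $\Phi_0$. The formula $\zeta_y=p\zeta p^{-1}$, for $p\in P_y$, extends $\zeta$ to a formal diffeomorphism of $\nu$ that commutes with $\Gamma(B)$. Replacing $\wh\Phi$ by $\wh\Phi\zeta$, we may assume that $\Phi_0\in\cI_{x_0}\wh\Phi_{x_0}$.

Call a fibrewise analytic family $(\Phi_y)$ over an open subset of $L$ \emph{good} if $\Phi_y\in\cI_y\wh\Phi_y$ for all $y$. Near any point of $L$, we can choose $\varphi:\nu_{x_0}\to\nu_y$ with flow times depending smoothly on $y$. By \eqref{eq:transport}, the family $\tilde\varphi\,\Phi_0\,\varphi^{-1}$ is good. So there is a locally finite cover of $L$ by domains $O_1,O_2,\dots$ of product charts, carrying good families $\Phi^i$. Choose compact sets $K_i\subset O_i$ that still cover $L$.

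Suppose that a good family $\Phi$ is defined on a neighbourhood $O$ of $K_1\cup\dots\cup K_{i-1}$. On $O\cap O_i$, write $\Phi_y=f_y\Phi^i_y$ with $f_y\in\cI_y$. Let $\chi$ be a smooth function supported in $O$ and equal to $1$ near $K_1\cup\dots\cup K_{i-1}$. By Lemma \ref{lem:soft}, $f_{y,\chi(y)}\Phi^i_y$ extends to a good family on $O_i$, which agrees with $\Phi$ where $\chi=1$. So $\Phi$ extends to a neighbourhood of $K_1\cup\dots\cup K_i$, unchanged near the earlier compact sets. By induction, there is a good family $\Phi$ on all of $L$.

Now $\Phi=\exp(X)\wh\Phi$, where $X$ is a vertical formal vector field with $X_y\in\wh\cN_y$. By Lemma \ref{lem:member}, $X\in\wh\cF$, so $\Phi_*\xi\in\wh\cF$ for all $\xi\in\Gamma(B)$. These fields are fibrewise analytic, so they lie in $\cF$ near $L$, by the same lemma.
\end{proof}

\subsection{Examples and counter-examples}\label{ss:ex}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:main}]
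Every action of $\Gamma=\pi_1(L)$ by analytic germs on $(\R^d,0)$ is the holonomy of a real analytic regular foliation with leaf $L$ \cite{Ha}. For this foliation, $B=A=A^s\cong TL$. A linearization of $B$ restricts on a fibre to a conjugacy between the action and its linear part. So it suffices to construct non-linearizable actions.

Suppose that (H1) fails, and let $c:\Gamma\to E$ be a cocycle that is not a coboundary. Let $\Gamma$ act on $\R\oplus E$ by
\[
\gamma\cdot(t,v)=(t,\ \gamma v+t^2c(\gamma)).
\]
The linear part fixes the line $v=0$ pointwise. A formal linearization would send this line to a fixed formal curve $(t+O(t^2),\ t^2v_0+O(t^3))$. This gives $c(\gamma)=v_0-\gamma v_0$, a contradiction.

Suppose that (H1) holds but (H2) fails for a finite index subgroup $\Gamma'$. By (H1), the abelianization of $\Gamma'$ is a torsion group. Its exponent is infinite, so by Baire's theorem its compact dual has an element of infinite order. Thus $\Gamma'$ surjects onto a strictly increasing union of groups $\mu_{q_j}$ of roots of unity.

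Put $h_0=\id$ and $h_j=h_{j-1}\circ(z+a_jz^{q_j+1})$. Choose the $a_j$ successively so that the formal limit $h$ diverges. For $\lambda\in\mu_{q_j}$, the germ $h\lambda h^{-1}=h_{j-1}\lambda h_{j-1}^{-1}$ converges. This defines an analytic action of $\Gamma'$ on $(\C,0)=(\R^2,0)$. Its real formal linearizations are the series $h(z\,\alpha(z\bar z))$ with $\alpha(0)=1$. They all diverge, as one sees by complexifying and setting $\bar z=0$.

Finally, take the induced action of $\Gamma$ on $(\R^2)^{[\Gamma:\Gamma']}$. The inclusion of the first factor and the projection onto it are $\Gamma'$-equivariant. A convergent linearization of the induced action would therefore give one for $\Gamma'$.
\end{proof}

\begin{example}
In item 2 of Theorem \ref{thm:main}, ``real analytic'' cannot be weakened to ``locally real analytic'', even if one only asks for a smooth linearization. Regular foliations are locally real analytic, and Cairns and Ghys \cite{CG} constructed a non-linearizable smooth action of $SL_3(\mathbb Z)$ on $(\R^8,0)$.
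\end{example}

\begin{example}
The arithmetic condition cannot be dropped from Theorem \ref{thm:conv}. Take $L=S^1$ and the holonomy $z\mapsto e^{2\pi i\alpha}z+z^2$, where $\alpha$ is irrational and not a Brjuno number. This germ is formally linearizable, but not analytically so, by Yoccoz's theorem \cite{Yo}.
\end{example}

\begin{example}
The torus of Proposition \ref{prop:torus} does occur. Let $L$ be simply connected, and let $A$ be the Atiyah algebroid of a circle bundle with non-zero real Chern class, acting on the associated line bundle. As observed in \cite[\S2.4]{LGR}, $A\to A^s=TL$ has no section. The Levi subalgebroid is then $A$ itself.
\end{example}

\section{Semi-local structure of a singular foliation}\label{sec:app}

Throughout this section, $\cF$ is real analytic and $\pi_1(L)$ satisfies (H1) and (H2). For instance, $L$ may be compact and satisfy (H1). Isomorphisms are germs of diffeomorphisms along $L$. Without analyticity and (H2), the first two statements below hold formally, apart from the description of the Lie algebra of $H$.

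\begin{corollary}\label{cor:model}
Near $L$, the foliation $\cF$ is isomorphic to the foliation of $\nu=P\times_HV$ induced by $\mathfrak X(P)\times\cT$. Here $\cT$ is a representative of the transverse foliation that is invariant under the linear group $H$ and contains its Lie algebra. This Lie algebra is the direct sum of the isotropy of $A^s$ and the Lie algebra of a compact torus.
\end{corollary}

\begin{proof}
Let $\Phi$ linearize a Levi subalgebroid $B$. The foliation $\Phi^*\cF$ contains $\Gamma(B)$, so it is invariant under the flows of these fields. It is generated by $\Gamma(B)$ and by its own vertical part. If $\cT$ denotes this vertical part on $V$, then on $\nu_y$ it equals $p_*\cT$, for any $p\in P_y$. The last assertion is Proposition \ref{prop:torus}.
\end{proof}

\begin{corollary}
If $A\to A^s$ has a Lie algebroid section, there are a flat Levi $\cF$-connection and an Euler-like vector field satisfying \eqref{eq:levi} on a neighbourhood of $L$. In particular, suppose that the transverse foliation vanishes to second order. Then $\cF$ is isomorphic near $L$ to the suspension of a linear action of $\pi_1(L)$ that preserves $\cT$.
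\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the image of the section. In the second case $A=A^s\cong TL$, so $P$ is a covering of $L$ and Corollary \ref{cor:model} applies.
\end{proof}

The last statement answers the linearization question of Androulidakis and Zambon \cite{AZ} for a class of leaves whose holonomy group need not be compact.

\begin{corollary}
If the isotropy Lie algebra of $\cF$ at a point of $L$ is semi-simple, then $\cF$ is isomorphic near $L$ to the foliation of $\nu$ generated by its linear parts.
\end{corollary}

\begin{proof}
The holonomy Lie algebroid $\cF/I_L\cF$ coincides with $A_L^s$, hence with $A=A^s=B$. So the fields $\Phi_*\xi$ span $\cF/I_L\cF$. By \cite[Proposition 1.5]{AS}, they generate $\cF$ near $L$.
\end{proof}

{\small
\begin{thebibliography}{LGR}
\bibitem[AS]{AS} I. Androulidakis, G. Skandalis, The holonomy groupoid of a singular foliation, \emph{J. Reine Angew. Math.} 626 (2009).
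\bibitem[AZ]{AZ} I. Androulidakis, M. Zambon, Holonomy transformations for singular foliations, \emph{Adv. Math.} 256 (2014).
\bibitem[CG]{CG} G. Cairns, \'E. Ghys, The local linearization problem for smooth $SL(n)$-actions, \emph{Enseign. Math.} 43 (1997).
\bibitem[Ce]{Ce} D. Cerveau, Distributions involutives singuli\`eres, \emph{Ann. Inst. Fourier} 29 (1979).
\bibitem[Co]{Co} K. Corlette, Flat $G$-bundles with canonical metrics, \emph{J. Differential Geom.} 28 (1988).
\bibitem[De]{De} J.-P. Demailly, On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem, in \emph{Complex analysis and geometry}, Progr. Math. 188, Birkh\"auser, 2000.
\bibitem[Do]{Do} D. Dolgopyat, On mixing properties of compact group extensions of hyperbolic systems, \emph{Israel J. Math.} 130 (2002).
\bibitem[FLG]{FLG} S.-R. Fischer, C. Laurent-Gengoux, A classification of neighborhoods around leaves of a singular foliation, arXiv:2401.05966.
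\bibitem[Gr]{Gr} H. Grauert, \"Uber die Deformation isolierter Singularit\"aten analytischer Mengen, \emph{Invent. Math.} 15 (1972).
\bibitem[GS]{GS} V. Guillemin, S. Sternberg, Remarks on a paper of Hermann, \emph{Trans. Amer. Math. Soc.} 130 (1968).
\bibitem[Ha]{Ha} A. Haefliger, Structures feuillet\'ees et cohomologie \`a valeur dans un faisceau de groupo\"ides, \emph{Comment. Math. Helv.} 32 (1958).
\bibitem[HM]{HM} H. Hauser, G. M\"uller, A rank theorem for analytic maps between power series spaces, \emph{Publ. Math. IH\'ES} 80 (1994).
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem[Ku]{Ku} A. G. Kushnirenko, Linear-equivalent action of a semisimple Lie group in the neighborhood of a stationary point, \emph{Funct. Anal. Appl.} 1 (1967).
\bibitem[LGR]{LGR} C. Laurent-Gengoux, L. Ryvkin, The neighborhood of a singular leaf, \emph{J. \'Ec. polytech. Math.} 8 (2021), 1037--1064. Numbering follows arXiv:2004.07019.
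\bibitem[Mal]{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[Mar]{Ma} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Ra]{Ra} J. Raissy, Holomorphic linearization of commuting germs of holomorphic maps, arXiv:1005.3434.
\bibitem[R\"u]{Ru} H. R\"ussmann, Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem[Yo]{Yo} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995).
\bibitem[Zu]{Zu} N. T. Zung, Levi decomposition of analytic Poisson structures and Lie algebroids, \emph{Topology} 42 (2003).
\end{thebibliography}
}

\end{document}
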